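\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newenvironment{pf}{\noindent{\it Proof:}\quad}{\hfill Q.E.D.\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Efficient cycles of hyperbolic manifolds\\ in positive codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a hyperbolic $n$-manifold of finite volume and let $3\le k<n$. The Gromov norm of a $k$-dimensional homology class is at least its stable norm divided by the volume of the regular ideal $k$-simplex. We determine the classes for which this bound is attained, and the limits of the cycles which approach it. All of them come from finitely many totally geodesic submanifolds. For closed $M$ we also prove:

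a) for every other class, the bound is exceeded by an amount linear in the distance to these classes, and

b) if $M$ is a standard arithmetic manifold, each of its rational totally geodesic submanifolds attains the bound in a finite cover.
\end{abstract}

\section{Introduction}

Let $M$ be an orientable complete hyperbolic $n$-manifold of finite volume. It is the interior of a compact manifold $\overline M$, and we abbreviate $H_k=H_k(\overline M,\partial\overline M;\R)$. There are two natural ways to measure $\alpha\in H_k$. The {\em Gromov norm} counts simplices:
$$\|\alpha\|=\inf\Big\{\sum|a_i|:\ \sum a_i\sigma_i\mbox{ represents }\alpha\Big\}.$$
The {\em stable norm} measures volume:
$$|\alpha|=\sup\{\langle\omega,\alpha\rangle:\omega\in\C\}.$$
Here $\C$ is the set of smooth, closed, compactly supported $k$-forms of comass at most $1$. For closed $M$, $|\alpha|$ is the least mass of a real cycle in the class $\alpha$, see \cite{fed}. Thurston's straightening of simplices (\cite{thu}, \cite{gro}) gives
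\begin{equation}\label{thurston}
V_k\|\alpha\|\ge|\alpha|,
\end{equation}
where $V_k$ is the volume of the regular ideal $k$-simplex. For comparisons of the Gromov norm with this and other geometric norms, see \cite{bd} and \cite{cw}.

For $k=n$, the Gromov--Thurston theorem says that (\ref{thurston}) is an equality, and one also knows the limits of cycles whose norms tend to the infimum. For closed manifolds of dimension $\ge3$, Jungreis \cite{jun} proved that the smearing of a regular ideal simplex is the only limit. Kuessner \cite{kue} used unipotent dynamics to extend this to cusped manifolds which are not Gieseking-like. Frigerio, Grammatica and Martelli \cite{fgm} showed that uniqueness fails exactly for the manifolds commensurable with the Gieseking manifold. Such rigidity statements are the source of the strict inequalities for glueings and for foliations in \cite{jun}, \cite{cal} and \cite{kue}.

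This paper treats the degrees $3\le k<n$. Here a first question comes before that of uniqueness: for which classes is (\ref{thurston}) sharp? We call these classes {\em extremal} and write $\E\subset H_k$ for the set of them. The arguments for $k=n$ rest on the fact that a regular ideal face bounds only two regular ideal simplices. In positive codimension it bounds a whole sphere of them, so a cycle is free to bend, and no submanifold is given in advance on which it should lie.\\

{\bf Extremal classes.} By a {\em geodesic submanifold} we mean an oriented, immersed, totally geodesic $k$-dimensional submanifold $N$ of finite volume. It is {\em minimizing} if $\Vol(N)=|[N]|$.\\

\noindent{\bf Theorem \ref{main}}: {\em Let $3\le k<n$. A class $\alpha\in H_k$ satisfies $V_k\|\alpha\|=|\alpha|$ if and only if there are geodesic submanifolds $N_j$ and numbers $c_j>0$ with}
$$\alpha=\sum_{j=1}^p c_j[N_j],\qquad |\alpha|=\sum_{j=1}^p c_j\Vol(N_j).$$

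Only finitely many geodesic submanifolds of $M$ are minimizing (theorem \ref{finite}). Hence $\E$ is a finite union of rational polyhedral cones. Theorem \ref{class} describes all limits of efficient cycles of an extremal class. They are sums of smearings along minimizing submanifolds, except that for $k=3$ there may be further terms on submanifolds commensurable with the Gieseking manifold.\\

{\bf Linear excess.} The strict inequality for the remaining classes holds in the strongest possible quantitative form.\\

\noindent{\bf Theorem \ref{linear}}: {\em If $M$ is closed and $3\le k<n$, there is $c>0$ such that for all $\alpha\in H_k$}
$$V_k\|\alpha\|\ \ge\ |\alpha|+c\,\dist(\alpha,\E).$$

Distances are measured in the stable norm. The exponent $1$ of the distance can not be lowered near $\E$, because both norms are Lipschitz functions. It follows that the unit ball of the Gromov norm has a corner along the extremal classes (corollary \ref{corner}).\\

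{\bf Finite covers.} Extremal classes occur for all $3\le k<n$, and in abundance.\\

\noindent{\bf Theorem \ref{virtual}}: {\em Let $M$ be a closed standard arithmetic hyperbolic manifold, and let $N$ be a geodesic submanifold defined by a rational subspace. Then $N$ lifts to an embedded minimizing submanifold of a finite cover. In this cover $\|[N]\|=\Vol(N)/V_k$.}\\

That such submanifolds become nonzero in the homology of finite covers goes back to Millson and Raghunathan \cite{mr}, see also \cite{bhw}. The new point is that they become volume-minimizing among all real cycles.\\

Several things are not achieved here. Our arguments do not apply in degree $2$. The constant in theorem \ref{linear} is not effective, and we prove that theorem only for closed manifolds. We do not compute the Gromov norm of any class outside $\E$.

The paper is organized as follows. Section 2 collects known facts. In section 3 we show that two adjacent simplices which are calibrated by the same forms can not be bent, and deduce that efficient cycles are invariant under a reflection group. The use of this group is due to Jungreis \cite{jun}, its combination with unipotent dynamics is due to Kuessner \cite{kue}, and calibrations are used as in \cite{fed} and \cite{hl}. Section 4 applies Ratner's theorems to the calibrated planes. Section 5 contains the linear estimate, and section 6 the construction of covers.

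Throughout, $3\le k<n$ and $M=\Gamma\backslash\Hy^n$ with $\Gamma\subset G=\mathrm{Isom}^+(\Hy^n)$. A form on $M$ and its lift to $\Hy^n$ are denoted by the same letter.

\section{Preliminaries}

\subsection{Straight simplices}

A straight $j$-simplex is determined by the ordered tuple $(x_0,\ldots,x_j)$ of its vertices in $\overline{\Hy^n}$. Let $S_j$ be the space of those tuples which are not contained in the closure of a $(j-1)$-plane. We use the following facts, for which see \cite{hm} and section 3 of \cite{ffm}.

\begin{itemize}
\item[(S1)] For $j\ge2$, a straight $j$-simplex has volume at most $V_j$, with equality only if it is regular and ideal.
\item[(S2)] For $j\ge2$, volume and incenter are continuous on $S_j$. In particular, $\Gamma$ acts freely and properly on $S_j$.
\item[(S3)] If $\sigma_i\in S_k$ have bounded incenters and $\Vol(\sigma_i)\to V_k$, then a subsequence converges to a regular ideal simplex.
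\end{itemize}

Let $\partial_0$ be the deletion of $x_0$, and let $s$ be the exchange of $x_1$ and $x_2$. We call $k$-simplices $\sigma,\sigma'$ {\em adjacent} if $\partial_0\sigma'=s\,\partial_0\sigma$. This face then cancels in the boundary of $\sigma+\sigma'$. For a regular ideal simplex $\sigma$ put
$$\rho(\sigma)=(x_0^*,x_2,x_1,x_3,\ldots,x_k),$$
where $x_0^*$ is the mirror image of $x_0$ in $\partial_0\sigma$, taken inside the $k$-plane of $\sigma$. As $k\ge3$, this is the only regular ideal simplex adjacent to $\sigma$ which lies in that plane on the other side of the face.

Fix an oriented plane $\Hy^k\subset\Hy^n$, a point $o\in\Hy^k$, and a positively oriented regular ideal simplex $\Delta_0\subset\Hy^k$. Let $H=SO(k,1)^0$ and $Z=SO(n-k)$ be the corresponding commuting subgroups of $G$. The map $g\mapsto g\Delta_0$ identifies $G/Z$ with the space of regular ideal $k$-simplices. Under this identification, $\rho$ and the even permutations of the vertices are right multiplications by elements of $H$ of finite order. Let $R\subset H$ be the group they generate. It is the orientation-preserving part of the group generated by the symmetries of $\Delta_0$ and the reflections in its faces.

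\begin{lem}\label{group}
For $k\ge4$, $R$ is dense in $H$. For $k=3$, $R$ is a lattice commensurable with the group of the Gieseking manifold. In both cases, each compact subset of $\Hy^k$ is covered by finitely many $R$-translates of $\Delta_0$.
\end{lem}
\begin{pf}
The dihedral angle of $\Delta_0$ is $\arccos\frac1{k-1}$. For $k\ge4$ it is an irrational multiple of $\pi$, so the closure of $R$ contains all rotations about the codimension $2$ faces. If $e_0,\ldots,e_k\in\R^{k,1}$ are the normals of the codimension $1$ faces, the generators $e_i\wedge e_j$ of these rotations form a basis of the Lie algebra of $H$. For $k=3$, $R$ is the orientation-preserving symmetry group of the tessellation by regular ideal tetrahedra. The last claim follows in either case.
\end{pf}

\subsection{Cusps and geodesic submanifolds}

Choose disjoint horospherical neighborhoods of the cusps. For $h>0$, let $M_h$ be the set of points at depth at least $h$ in one of them. It is empty if $M$ is closed. The pair $(M,M_h)$ is homotopy equivalent to $(\overline M,\partial\overline M)$, so it may be used to compute $H_k$ and the Gromov norm.

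Horoballs are convex. Hence straightening preserves the relative cycles of $(M,M_h)$ and their classes, and it does not increase their norms. If $z$ is a straight relative cycle representing $\alpha$, and $\omega\in\C$ is supported outside $M_h$, then $\langle\omega,\alpha\rangle=\int_z\omega\le V_k\|z\|$. This is the proof of (\ref{thurston}).

For an oriented $k$-plane $P$, let $\Lambda_P\subset\Gamma$ be the subgroup preserving $P$ and its orientation. If $N=\Lambda_P\backslash P$ has finite volume, we call it a geodesic submanifold. Planes which differ by an element of $\Gamma$ define the same one. The immersion $N\to M$ is proper and gives an integral class $[N]\in H_k$. The Gromov--Thurston theorem for $N$ implies
\begin{equation}\label{upper}
|[N]|\le V_k\|[N]\|\le\Vol(N).
\end{equation}
The positively oriented regular ideal simplices in $P$ project to a closed $H$-orbit $F(N)\cong\Lambda_P\backslash H$ in $\Gamma\backslash G/Z$. The {\em smearing} of $N$ is the $H$-invariant measure on $F(N)$ of total mass $\Vol(N)/V_k$.

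\subsection{Unipotent actions}

The group $H$ is generated by unipotent one-parameter subgroups. We need three theorems about its right action on $\Gamma\backslash G$. A probability measure is {\em homogeneous} if it is the invariant measure on a closed orbit of a closed subgroup.

\begin{itemize}
\item[(U1)] (Ratner \cite{ra2}) The closure of an orbit $xH$ is an orbit $xL$ of a closed connected subgroup $L\supset H$, and it carries a finite $L$-invariant measure.
\item[(U2)] (Ratner \cite{ra1}) Every ergodic $H$-invariant probability measure is homogeneous under a connected subgroup containing $H$. This also holds with $G$ replaced by any Lie group containing $H$, and $\Gamma$ by any lattice in it.
\item[(U3)] (Mozes--Shah \cite{ms}) Let ergodic $H$-invariant probability measures $m_j$ converge to a probability measure $m$. Then $m$ is homogeneous under a subgroup $L\supset H$. For $x\in\supp m$ there are $g_j\to1$ such that $xg_j\in\supp m_j\subset xLg_j$ for all large $j$.
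\end{itemize}

In \cite{ms}, (U3) is stated for measures which are ergodic under a unipotent one-parameter subgroup. Ergodic $H$-invariant measures have this property by the Mautner phenomenon. The next lemma is standard, compare \cite{sha}. Gothic letters denote Lie algebras.

\begin{lem}\label{inter}
Let $L\subset G$ be a closed subgroup containing $H$. Either $\mathfrak l\subset\mathfrak h\oplus\mathfrak z$, or $L$ contains an element $\tau$ which fixes $o$ and maps $\Hy^k$ to itself reversing its orientation.
\end{lem}
\begin{pf}
The isotypic decomposition of $\mathfrak g$ under $\mathfrak h$ is $\mathfrak h\oplus(\R^{k,1}\otimes\R^{n-k})\oplus\mathfrak z$, and $\R^{k,1}$ is absolutely irreducible. If $\mathfrak l\not\subset\mathfrak h\oplus\mathfrak z$, then $\mathfrak l$ therefore contains $\R^{k,1}\otimes u$ for some $u\neq0$. Let $\tau$ be the rotation by $\pi$ in the plane spanned by $u$ and a tangent vector of $\Hy^k$ at $o$.
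\end{pf}

\section{Degeneration}

\subsection{Calibrations}

For $\omega\in\C$ and a straight $k$-simplex $\sigma$, put $I_\omega(\sigma)=\int_\sigma\omega$. Then $|I_\omega(\sigma)|\le\Vol(\sigma)\le V_k$.

\begin{lem}\label{equi}
The functions $I_\omega$, $\omega\in\C$, are equicontinuous at every point of $S_k$.
\end{lem}
\begin{pf}
Parametrize $\sigma\in S_k$ by an affine map $f$ from the standard simplex $\Delta$ to the Klein model. Given $\epsilon>0$, cut off small neighborhoods of the vertices to get a polytope $\Delta'$ with $\Vol f(\Delta-\Delta')<\epsilon$.

Let $\sigma'$ be close to $\sigma$, with parametrization $f'$. On $\Delta'$, the maps $f$ and $f'$ are $C^1$-close and take values in a fixed compact subset of $\Hy^n$. Together with (S2) this gives $\Vol f'(\Delta-\Delta')<2\epsilon$. Since $\omega$ is closed, its integrals over $f|_{\Delta'}$ and $f'|_{\Delta'}$ differ at most by the volume of the affine homotopy between $f|_{\partial\Delta'}$ and $f'|_{\partial\Delta'}$. This volume tends to $0$ as $\sigma'\to\sigma$ and does not depend on $\omega$.
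\end{pf}

By the Arzel\`a--Ascoli theorem, every sequence in $\C$ has a subsequence of the following kind.

\begin{df}
A {\em calibration} is a sequence $\omega_i\in\C$ such that $I_{\omega_i}$ converges locally uniformly on $\Gamma\backslash S_k$ to a function $I$, and $\langle\omega_i,\alpha\rangle$ converges to a number $\langle I,\alpha\rangle$ for each $\alpha\in H_k$. A simplex $\sigma$ is {\em calibrated} if $I(\sigma)=V_k$. An oriented $k$-plane is calibrated if $\int_B(d\!\Vol-\omega_i)\to0$ for each compact subset $B$ of it.
\end{df}

We refer to a calibration by the letter $I$. Note that $I$ is continuous, that calibrated simplices are regular and ideal, and that $\langle I,\alpha\rangle\le|\alpha|$. For each $\alpha$ there is a calibration with $\langle I,\alpha\rangle=|\alpha|$.

\begin{lem}\label{bend}
If $\sigma$ and $\sigma'$ are adjacent and both calibrated, then $\sigma'=\rho(\sigma)$.
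\end{lem}
\begin{pf}
Work in $\Hy^n$. Let $\nu,\nu'$ be the unit normal fields of the common face $F$ which point into $\sigma$ and $\sigma'$. They are parallel along $F$. If $\nu'=-\nu$, then $\sigma'=\rho(\sigma)$.

Suppose that $\nu+\nu'\ne0$. Choose a vector field $Y$ supported in a small ball about the incenter of $F$, disjoint from all other faces. We require $Y=f(\nu+\nu')$ on $F$, with $f\ge0$ not identically zero. Let $\phi_t$ be the flow of $Y$. Both simplices are totally geodesic, so the first variation formula gives
$$\frac d{dt}\Big|_{t=0}\big(\Vol(\phi_t\sigma)+\Vol(\phi_t\sigma')\big)=-\int_Ff\,|\nu+\nu'|^2<0.$$
Fix $t$ for which the sum of the volumes is some $V<2V_k$. As $F$ cancels in the boundary of $\sigma+\sigma'$, Stokes' theorem shows that
$$I_\omega(\sigma)+I_\omega(\sigma')=\int_{\phi_t\sigma+\phi_t\sigma'}\omega\le V$$
for every $\omega\in\C$. This contradicts $I(\sigma)=I(\sigma')=V_k$.
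\end{pf}

\begin{lem}\label{plane}
The plane $g\Hy^k$ is calibrated if and only if all simplices $gw\Delta_0$ with $w\in R$ are calibrated.
\end{lem}
\begin{pf}
On the plane, the density of $d\!\Vol-\omega_i$ lies between $0$ and $2$. By lemma \ref{group}, a compact set is covered by finitely many of the simplices. Conversely, each simplex is compact up to a set of arbitrarily small volume.
\end{pf}

\subsection{Efficient cycles}

To a straight chain $z=\sum a_j\sigma_j$ we attach a positive measure $\mu_z$ on $\Gamma\backslash(\Hy^n)^{k+1}$. The mass $|a_j|$ is spread evenly over the even reorderings of $\sigma_j$ if $a_j>0$, and over the odd ones if $a_j<0$. Thus $\mu_z$ has total mass $\|z\|$, it is invariant under even permutations, and $\int I_\omega\,d\mu_z=\int_z\omega$.

\begin{lem}\label{faces}
Let $z$ be a straight relative cycle of $(M,M_h)$. The measures $(\partial_0)_*\mu_z$ and $s_*(\partial_0)_*\mu_z$ agree away from the faces contained in $M_h$.
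\end{lem}
\begin{pf}
The signed measure $\frac12(\mu_z-s_*\mu_z)$ is the alternation of $z$. Alternation is a chain map, and on alternating $k$-chains the boundary operator equals $(k+1)\partial_0$.
\end{pf}

\begin{df}
An {\em efficient cycle} of $\alpha$ is a weak-$*$ limit, on $\Gamma\backslash S_k$, of measures $\mu_{z_i}$. Here $z_i$ is a straight relative cycle of $(M,M_{h_i})$ representing $\alpha$, with $h_i\to\infty$ and $\|z_i\|\to\|\alpha\|$.
\end{df}

Efficient cycles exist by weak-$*$ compactness. The next lemma prevents loss of mass in the cusps.

\begin{lem}\label{cusp}
Let $z$ be a straight relative cycle of $(M,M_{h'})$, and let $\omega\in\C$ be supported outside $M_{h'}$. Let $m_z=\sum|a_j|\Vol_{\sigma_j}$ be the volume measure of $z$ on $M$. Then for all $h>0$
$$m_z(M_h)\le\Big(m_z(M)-\int_z\omega\Big)+\frac2h\,m_z(M).$$
The same holds for a geodesic submanifold in place of $z$, and every $\omega\in\C$.
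\end{lem}
\begin{pf}
On the cusp neighborhoods, let $Y$ be the unit vector field pointing to the cusp and $\phi_t$ its flow. The form $\beta=-\int_0^\infty\phi_t^*(\iota_Y\omega)\,dt$ is a primitive of $\omega$. It vanishes at every depth beyond the support of $\omega$. Its comass is at most $\frac1{k-1}$, because $\phi_t$ contracts horospherical vectors by $e^{-t}$.

Let $\chi$ be a smooth function with values in $[0,1]$, supported in the open cusp neighborhoods, equal to $1$ on $M_h$, and with $|d\chi|\le2/h$. Then $\int_zd(\chi\beta)=0$, and so $\int_z\chi\omega\le\frac2hm_z(M)$. The claim follows from
$$m_z(M_h)\le\int\chi\,dm_z\le\Big(m_z(M)-\int_z\omega\Big)+\int_z\chi\omega.$$
\end{pf}

\begin{lem}\label{limit}
Let $\mu$ be an efficient cycle of an extremal class $\alpha$. Then $\mu$ has total mass $\|\alpha\|$, and $\int I_\omega\,d\mu=\langle\omega,\alpha\rangle$ for all $\omega\in\C$. Moreover, $\mu$ is invariant under even permutations and $(\partial_0)_*\mu$ is invariant under $s$.
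\end{lem}
\begin{pf}
For a fixed $\omega\in\C$ and large $i$ we have $\int_{z_i}\omega=\langle\omega,\alpha\rangle$. This number can be made arbitrarily close to $|\alpha|=\lim V_k\|z_i\|$. Hence
$$\int\big(V_k-\Vol(\sigma)\big)\,d\mu_{z_i}(\sigma)\to0,$$
and lemma \ref{cusp} gives $\limsup_i m_{z_i}(M_h)\le2|\alpha|/h$.

By (S3) there are $\delta,r_0>0$ with the following two properties. Every simplex of volume at least $V_k-\delta$ has inradius at least $r_0$. Those among them whose incenter lies outside $M_{h+r_0}$ form a relatively compact subset of $\Gamma\backslash S_k$.

The simplices of smaller volume have total mass tending to $0$. A simplex of volume at least $V_k-\delta$ with incenter in $M_{h+r_0}$ has a definite amount of volume in $M_h$, so the mass of such simplices is asymptotically $O(1/h)$. Thus the measures $\mu_{z_i}$ are tight, and they converge to $\mu$ on all bounded continuous functions.

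Applying this to $1$ and to $I_\omega$ gives the first two claims. Invariance under even permutations is inherited from $\mu_{z_i}$. Finally, let $f$ be continuous and compactly supported on $\Gamma\backslash S_{k-1}$. For large $i$, both $f$ and $f\circ s$ vanish on the faces contained in $M_{h_i}$. Lemma \ref{faces} then gives $\int f\circ\partial_0\,d\mu=\int f\circ s\circ\partial_0\,d\mu$.
\end{pf}

\subsection{Invariance under the reflection group}

\begin{lem}\label{invariant}
Let $\mu$ be an efficient cycle of an extremal class $\alpha$, and let $I$ be a calibration with $\langle I,\alpha\rangle=|\alpha|$. Then $\mu$ is an $R$-invariant measure on $\Gamma\backslash G/Z$, and $\mu$-almost every simplex spans a calibrated plane.
\end{lem}
\begin{pf}
Lemma \ref{limit} and dominated convergence give $\int I\,d\mu=|\alpha|=V_k\int d\mu$. So almost every simplex is calibrated, and in particular regular and ideal.

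Disintegrate $\mu$ over $\lambda=(\partial_0)_*\mu$, with conditional measures $\mu_F$. Since $\lambda$ is $s$-invariant, both marginals of
$$\int\mu_F\otimes\mu_{sF}\,d\lambda(F)$$
are equal to $\mu$. Almost every pair $(\sigma,\sigma')$ for this measure consists of adjacent calibrated simplices. By lemma \ref{bend}, $\sigma'=\rho(\sigma)$. Thus $\rho_*\mu=\mu$, and $\mu$ is $R$-invariant.

As $R$ is countable, almost every simplex has its whole $R$-orbit calibrated. Now apply lemma \ref{plane}.
\end{pf}

\section{Decomposition of efficient cycles}

\begin{lem}\label{closed}
A plane which is calibrated by $I$ covers a geodesic submanifold $N$ with $\langle I,[N]\rangle=\Vol(N)$. In particular $N$ is minimizing.
\end{lem}
\begin{pf}
Let $K\subset\Gamma\backslash G$ be the set of those $\Gamma g$ for which $g\Hy^k$ is calibrated. It is $H$-invariant by definition, and it is closed by lemma \ref{plane} and the continuity of $I$. Let $x=\Gamma g\in K$. By (U1), $K$ contains an orbit $xL$ of finite volume, with $L\supset H$ connected.

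No plane is calibrated with both of its orientations. So $L$ contains no element $\tau$ as in lemma \ref{inter}, and therefore $L\subset HZ$. The lattice $\Gamma\cap gLg^{-1}$ then acts on $P=g\Hy^k$ with finite covolume and preserves its orientation. Hence $N=\Lambda_P\backslash P$ is a geodesic submanifold.

Up to a set of small volume, $N$ is the image of a compact subset of $P$. This gives $\int_N(d\!\Vol-\omega_i)\to0$.
\end{pf}

\begin{thm}\label{finite}
$M$ has only finitely many minimizing geodesic submanifolds of dimension $k$.
\end{thm}
\begin{pf}
Assume that $N_1,N_2,\ldots$ are distinct and minimizing. The $H$-invariant probability measure on $F(N_j)$ is ergodic. So it is the image of an ergodic $H$-invariant probability measure $m_j$ on $\Gamma\backslash G$. By lemma \ref{cusp}, the part of $N_j$ in $M_h$ has volume at most $\frac2h\Vol(N_j)$. We may therefore assume that $m_j$ converges to a probability measure $m$. Let $L$, $x$ and $g_j$ be as in (U3). We distinguish the two cases of lemma \ref{inter}.

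Suppose first that $\tau\in L$. For $\omega\in\C$, let $\hat\omega(\Gamma g)$ be the value of $\omega$ on the image under $g$ of a positive orthonormal frame of $\Hy^k$ at $o$. Right multiplication by $\tau$ preserves $m$ and changes the sign of $\hat\omega$. Hence
$$\frac{\langle\omega,[N_j]\rangle}{\Vol(N_j)}=\int\hat\omega\,dm_j\longrightarrow\int\hat\omega\,dm=0.$$
As $H_k$ is finite-dimensional, the classes $[N_j]/\Vol(N_j)$ tend to $0$. But all of them have stable norm $1$.

Suppose now that $\mathfrak l\subset\mathfrak h\oplus\mathfrak z$. From $xg_jH\subset xLg_j$ we get $\mathrm{Ad}(g_j)\mathfrak h\subset\mathfrak l$. Since $\mathfrak z$ is compact, $\mathrm{Ad}(g_j)\mathfrak h=\mathfrak h$. So $g_j$ preserves $\Hy^k$, and for large $j$ also its orientation. Then $xg_j$ and $x$ define the same oriented plane, and the sequence $N_j$ is eventually constant. Both cases are impossible.
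\end{pf}

\begin{thm}\label{main}
A class $\alpha\in H_k$ is extremal if and only if $\alpha=\sum_{j=1}^pc_j[N_j]$ for geodesic submanifolds $N_j$ and numbers $c_j>0$ with $\sum c_j\Vol(N_j)=|\alpha|$.
\end{thm}
\begin{pf}
If $\alpha$ has this form, (\ref{upper}) gives $V_k\|\alpha\|\le\sum c_j\Vol(N_j)=|\alpha|$.

Conversely, let $\alpha$ be extremal and let $\mu$ be an efficient cycle of $\alpha$. By lemmas \ref{invariant} and \ref{closed} and theorem \ref{finite}, we have
\begin{equation}\label{decomp}
\mu=\mu_1+\cdots+\mu_p,
\end{equation}
where $\mu_j\neq0$ is an $R$-invariant measure on $F(N_j)$ and the $N_j$ are minimizing. Define $c_j$ by $c_j\Vol(N_j)=V_k\int d\mu_j$. Then $\sum c_j\Vol(N_j)=V_k\|\alpha\|=|\alpha|$.

Let $D=\{h\in H:h(o)\in\Delta_0\}$. Normalize the Haar measure of $H$ so that $D$ has measure $V_k$, and put
$$\nu_j=\int_D(\mu_j\cdot h)\,dh.$$
This measure is $H$-invariant. For $k\ge4$ the reason is that $R$ is dense in $H$. For $k=3$ the reason is that $D$ is, up to a null set, a union of twelve fundamental domains for the left action of $R$ on $H$. Thus $\nu_j$ is the invariant measure on $F(N_j)$ of mass $c_j\Vol(N_j)$. With $\hat\omega$ as in the preceding proof,
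$$\int I_\omega\,d\mu_j=\int\hat\omega\,d\nu_j=c_j\int_{N_j}\omega\qquad\mbox{for all }\omega\in\C.$$
By lemma \ref{limit}, $\alpha=\sum c_j[N_j]$.
\end{pf}

\begin{cor}\label{cones}
$\E$ is a finite union of rational polyhedral cones, and the Gromov norm is linear on each of them.
\end{cor}
\begin{pf}
Given a calibration $I$, the finitely many geodesic submanifolds with $\langle I,[N]\rangle=\Vol(N)$ span a cone. On this cone $\langle I,\alpha\rangle\le|\alpha|\le V_k\|\alpha\|\le\langle I,\alpha\rangle$, by (\ref{upper}). By theorem \ref{finite} there are finitely many such cones. By theorem \ref{main} they cover $\E$.
\end{pf}

\begin{thm}\label{class}
Every efficient cycle of an extremal class is a finite sum of measures $\mu_j$ on $F(N_j)$, where the $N_j$ are minimizing. Each $\mu_j$ is a multiple of the smearing of $N_j$, unless $k=3$ and $N_j$ is commensurable with the Gieseking manifold. In that case, $\mu_j$ is the sum of a multiple of the smearing and a measure carried by finite $R$-orbits.
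\end{thm}
\begin{pf}
We use (\ref{decomp}). For $k\ge4$ the measures $\mu_j$ are $H$-invariant by lemma \ref{group}.

Let $k=3$, write $F(N_j)=\Lambda\backslash H$, and let $\mu'$ be an ergodic component of $\mu_j$ for the action of $R$. The induced measure
$$\int_{R\backslash H}(\mu'\cdot h)\otimes\delta_{Rh}\,dh$$
on $\Lambda\backslash H\times R\backslash H$ is invariant and ergodic under the diagonal action of $H$. The diagonal is a maximal connected subgroup of $H\times H$. By (U2), the induced measure is either the product of the Haar measures or it is carried by one closed diagonal orbit.

In the first case $\mu'$ is the Haar measure. In the second case it is carried by a finite $R$-orbit, and then a conjugate of $\Lambda$ is commensurable with $R$.
\end{pf}

\section{Linear excess}

In this section $M$ is closed. We apply lemma \ref{bend} to finite cycles instead of their limits, following chains of adjacent simplices of bounded length. Errors then add up linearly.

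\begin{thm}\label{linear}
There is $c>0$ such that $V_k\|\alpha\|-|\alpha|\ge c\,\dist(\alpha,\E)$ for all $\alpha\in H_k$.
\end{thm}
\begin{pf}
Suppose not. Then there are classes $\alpha_i\notin\E$, straight cycles $z_i$ representing them, and forms $\omega_i\in\C$, such that the numbers
$$d_i=V_k\|z_i\|-\langle\omega_i,\alpha_i\rangle=\int(V_k-I_{\omega_i})\,d\mu_{z_i}$$
satisfy $d_i/\dist(\alpha_i,\E)\to0$. Passing to a subsequence, $(\omega_i)$ is a calibration $I$.

By lemma \ref{closed} and theorem \ref{finite}, the calibrated planes cover finitely many geodesic submanifolds $N_1,\ldots,N_p$, where $p=0$ is allowed. All nonnegative combinations of the $[N_j]$ lie in $\E$, by the proof of corollary \ref{cones}. Put $\N=\bigcup_jF(N_j)$. We will show that $\dist(\alpha_i,\E)=O(d_i)$, which is a contradiction.\\

{\em Step 1: if $O\subset\Gamma\backslash S_k$ is an open neighborhood of $\N$, the simplices outside $O$ have $\mu_{z_i}$-mass $O(d_i)$.}

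Consider words $w$ whose letters are $\rho$ and the even permutations. A {\em $w$-path} is a sequence of simplices with one step for each letter. At a permutation, we permute the vertices. At the letter $\rho$, we pass to an arbitrary adjacent simplex.

We claim that there are $\ell,i_0$ and $\eta>0$ with the following property. For $i\ge i_0$ and $\sigma\notin O$ there is a word $w$ of length at most $\ell$, such that every $w$-path starting at $\sigma$ contains a simplex with $I_{\omega_i}\le V_k-\eta$.

Otherwise there are $i_m\to\infty$ and $\sigma_m\notin O$ such that each word of length at most $m$ has a path from $\sigma_m$ along which $I_{\omega_{i_m}}>V_k-\frac1m$. By (S3) and the compactness of $M$, we may assume that $\sigma_m$ converges to a regular ideal simplex $\sigma\notin O$. For any fixed word $w$, the paths subconverge in the same way to a $w$-path of calibrated simplices starting at $\sigma$. By lemma \ref{bend}, each step at a letter $\rho$ in this limit path is an application of the map $\rho$. So the whole orbit $\sigma R$ is calibrated. By lemma \ref{plane}, $\sigma\in\N$. This contradiction proves the claim.

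Now let $\mu=\mu_{z_i}$. At a letter $\rho$, pass from $\sigma$ to an adjacent simplex $\sigma'$ with probability proportional to $\mu(\sigma')$. By lemma \ref{faces}, this transition is defined on the support of $\mu$ and preserves $\mu$. For each word $w$ we obtain a measure on $w$-paths whose marginal at every step is $\mu$. Summing over the finitely many words of length at most $\ell$ and over their steps gives
$$\mu(\{\sigma\notin O\})\le C\,\mu(\{I_{\omega_i}\le V_k-\eta\})\le C\,d_i/\eta,$$
with $C$ independent of $i$.\\

{\em Step 2: the choice of $O$.}

Let $\sigma,\sigma'$ be lifts to $\Hy^n$ of simplices in $\N$, and assume that they have $k$ vertices in common. After even permutations, $\sigma'$ is adjacent to $\sigma$ or to $\rho(\sigma)$, and all of these simplices are calibrated. By lemma \ref{bend}, $\sigma$ and $\sigma'$ span the same oriented plane.

The calibrated planes form a locally finite family, and $\N$ is compact. So we can choose $O$, invariant under even permutations, so small that the following holds. Each lift $\sigma$ of a simplex in $O$ is close to a positively oriented regular ideal simplex in a unique calibrated plane $P(\sigma)$. Two lifts with $k$ common vertices have the same plane. The nearest-point projection $q$ to $P(\sigma)$, applied to the vertices of $\sigma$, gives a positively oriented simplex $q\sigma$.\\

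{\em Step 3: the homology class.}

From now on we identify an odd reordering of a simplex with its negative, so that all coefficients of $z_i$ may be taken positive. Write $z_i=z'+z''$, where $z'$ consists of the simplices in $O$. By step 1, $\|z''\|=O(d_i)$. Hence also $\|\partial z'\|=\|\partial z''\|=O(d_i)$.

Fix a closed $k$-form $\varphi$ on $M$. For a face $F=(y_1,\ldots,y_k)$ of a simplex in $O$, let $\beta(F)$ be the alternation, over the orderings of $F$, of the integral of $\varphi$ over the prism
$$\sum_{l=1}^k(-1)^{l-1}(y_1,\ldots,y_l,qy_l,\ldots,qy_k).$$
By step 2, the projection $q$ is determined by $F$. By (S1), $\beta$ is bounded. The prism formula gives $\int_{q\sigma}\varphi-\int_\sigma\varphi=\beta(\partial\sigma)$. Therefore
$$\langle\varphi,\alpha_i\rangle=\int_{qz'}\varphi-\beta(\partial z')+\int_{z''}\varphi=\int_{qz'}\varphi+O(d_i).$$

The chain $qz'$ is a sum of chains $u_j$ in the manifolds $N_j$, and $\|\partial u_j\|\le\|\partial z'\|$. On $N_j$ we can write
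$$\varphi=\frac{\int_{N_j}\varphi}{\Vol(N_j)}\,d\!\Vol+d\psi_j.$$
Since $k-1\ge2$, (S1) shows that $\int_{u_j}d\psi_j=\int_{\partial u_j}\psi_j=O(d_i)$. Put $c_{ij}=\int_{u_j}d\!\Vol\,/\Vol(N_j)$. These numbers are nonnegative and do not depend on $\varphi$. We have shown that
$$\Big\langle\varphi,\ \alpha_i-\sum_jc_{ij}[N_j]\Big\rangle=O(d_i).$$
Letting $\varphi$ run through a basis of $H^k(M;\R)$, we obtain $\dist(\alpha_i,\E)=O(d_i)$.
\end{pf}

\begin{cor}\label{corner}
Let $\alpha\in\E$, and let $W$ be the linear span of those cones of corollary \ref{cones} which contain $\alpha$. For each $\beta\in H_k$ and all sufficiently small $t>0$,
$$\|\alpha+t\beta\|+\|\alpha-t\beta\|-2\|\alpha\|\ \ge\ \frac{2c}{V_k}\,t\,\dist(\beta,W).$$
In particular, the Gromov norm is not differentiable at $\alpha$ unless $W=H_k$.
\end{cor}
\begin{pf}
Near $\alpha$, the set $\E$ is contained in $W$. Apply theorem \ref{linear} to $\alpha\pm t\beta$, and use $|\alpha+t\beta|+|\alpha-t\beta|\ge2|\alpha|=2V_k\|\alpha\|$.
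\end{pf}

\section{Minimizing submanifolds in finite covers}

Let $\mathbb F$ be a totally real number field. Consider an anisotropic quadratic form over $\mathbb F$ which has signature $(n,1)$ at one real place and is definite at the others. A closed manifold $M=\Gamma\backslash\Hy^n$ is {\em standard arithmetic} if $\Gamma$ is commensurable with the group of integral automorphisms of such a form. A plane is {\em rational} if it is cut out by a subspace defined over $\mathbb F$. The stabilizer in $\Gamma$ of a rational plane of positive dimension acts cocompactly on that plane.

Bergeron, Haglund and Wise \cite{bhw} proved that geometrically finite subgroups $\Lambda'\subset\Gamma$ are separable. By Scott's criterion \cite{sco}, every compact subset of $\Lambda'\backslash\Hy^n$ then embeds in an intermediate finite cover of $M$.

\begin{thm}\label{virtual}
Let $M$ be closed and standard arithmetic, let $P$ be an oriented rational $k$-plane, and let $N=\Lambda_P\backslash P$. Then $N$ lifts to an embedded minimizing submanifold of a finite cover of $M$. In this cover $\|[N]\|=\Vol(N)/V_k$.
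\end{thm}
\begin{pf}
We construct a convex cocompact cover $X'$ of $M$ containing $N$, and a closed, compactly supported form $\omega$ on $X'$ with comass at most $1$ and $\int_N\omega=\Vol(N)$. This suffices. Indeed, the support of $\omega$ embeds in a finite cover, where we extend $\omega$ by zero. There $|[N]|\ge\Vol(N)$, and (\ref{upper}) finishes the proof.

Let $\pi:\Hy^n\to P$ be the nearest-point projection, $r$ the distance to $P$, and $Q_x=\pi^{-1}(x)$. The metric is $dr^2+\cosh^2r\,g_P+\sinh^2r\,g_{S^{n-k-1}}$. In these coordinates one sees that
$$\omega_0=\pi^*d\!\Vol_P$$
is closed and coclosed, and that it has comass $(\cosh r)^{-k}$. As a current of dimension $n-k$, it equals $\int_P[Q_x]\,dx$. The idea is to close up the planes $Q_x$ far away from $P$, where this current is very thin. Fix a large $T$ and put $\delta=e^{-T}$. Below, $C$ denotes constants which depend only on $n$.\\

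{\em The cover.} Rational points are dense in $P$. Choose rational points $x_1,\ldots,x_m\in P$ whose images in $N$ are $\delta$-separated and $2\delta$-dense. The planes $Q_j=Q_{x_j}$ are rational. The sets
$$U_j=\{y:\ d(\pi(y),x_j)\le\delta/10,\ r(y)\ge T+10\}$$
embed disjointly in $X_0=\Lambda_P\backslash\Hy^n$.

Let $\Lambda_j$ be an orientation-preserving subgroup of finite index in the stabilizer of $Q_j$, and let $D_j\subset\Hy^n$ be its Dirichlet domain at $x_j$. The complement of $D_j$ is a union of half-spaces, each of them orthogonal to a ray in $Q_j$ issuing from $x_j$. Such a half-space, at distance $h$ from $x_j$, lies in $\{r\ge h\}$. Its image under $\pi$ is the disc of radius $\operatorname{arsinh}(1/\sinh h)$ about $x_j$. By residual finiteness we can make all these distances $h$ as large as we wish. We make them so large that the closure of the $2$-neighborhood of $\Hy^n-U_j$ lies in the interior of $D_j$, also at infinity. This neighborhood then embeds in $X_j=\Lambda_j\backslash\Hy^n$.

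Remove the interiors of the $U_j$ from $X_0$, and remove $\Hy^n-U_j$ from $X_j$. Glue the remaining pieces along the hypersurfaces $\partial U_j$. The result is a connected complete hyperbolic manifold $X'$. It is locally isometric to $M$ by a map induced from $\Hy^n\to M$, so it covers $M$.

Each of $X_0,X_1,\ldots,X_m$ becomes compact when its conformal boundary is added, and these compactifications glue as well. Hence the complement of a compact subset of $X'$ is covered by finitely many embedded open half-spaces. These are disjoint from the convex core, so $X'$ is convex cocompact.

By construction, $X'$ contains the tube $\{r\le T\}$ about $N$. It also contains the closed submanifolds $\overline Q_j=\Lambda_j\backslash Q_j$. Writing $B_x=Q_x\cap\{r\le T\}$, each $\overline Q_j$ meets the tube exactly in the disc $B_{x_j}$.\\

{\em A thin cycle.} For $x\in N$, let $x_j$ be a nearest one among the chosen points, selected measurably. Let $A_x$ be the cylinder swept out by $\partial B_y$ as $y$ runs along the segment from $x$ to $x_j$. With the natural orientations,
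$$Y_x=B_x+A_x+(\overline Q_j-B_{x_j})$$
is a cycle of dimension $n-k$. Put $Y=\int_NY_x\,dx$. This is a closed, compactly supported current on $X'$, which we regard as a $k$-form with measure coefficients. It equals $\omega_0$ on $\{r<T\}$.

Lift $Y$ to $\Hy^n$, and consider a unit ball whose center does not lie over $\{r<T-1\}$. We claim that $Y$ has mass at most $C\delta^k$ in this ball.

If the center is within distance $1$ of the piece taken from $X_0$, we may compute in $X_0$. There the ball lies in $\{r\ge T-2\}$, and so its projection to $P$ has diameter at most $C\delta$. Only a set of parameters $x$ of measure at most $C\delta^k$ contributes. Each of them contributes mass at most $C$, because the cylinder $A_x$ has width at most $2\delta\cosh T\le2$.

Otherwise the ball lies over the piece taken from some $X_j$. It then meets only the single plane $Q_j$, whose weight is at most $C\delta^k$. This proves the claim.\\

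{\em Smoothing.} Choose an even function $\phi$ with $\phi(0)=1$, whose Fourier transform is smooth and supported in $(-1,1)$. Let $\Phi=\phi(\sqrt\Delta)$, where $\Delta$ is the Hodge Laplacian of $\Hy^n$. The operator $\Phi$ commutes with $d$ and with isometries. By finite propagation speed \cite{cgt}, it has a smooth bounded kernel supported within distance $1$ of the diagonal. For the same reason, it does not change the value of a form at a point if the form is closed and coclosed on the unit ball about that point.

Thus $\omega=\Phi Y$ is a smooth, closed, compactly supported form on $X'$. On $\{r<T-1\}$ it equals $\omega_0$. Everywhere else its comass is at most $C\delta^k$, by the claim. For large $T$ the comass of $\omega$ is therefore at most $1$, and $\int_N\omega=\Vol(N)$.
\end{pf}

\noindent{\em Remark:} A standard arithmetic manifold contains infinitely many rational geodesic submanifolds of each dimension $3\le k<n$. By theorem \ref{virtual}, each of them is minimizing in some finite cover. By theorem \ref{finite}, any one cover has only finitely many minimizing ones.

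\end{document}
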